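# Cartan decompositions and S-completeness by pivoting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alper, Halpern-Leistner and Heinloth characterized reductive group schemes by the S-completeness of their classifying stacks and by the existence of Cartan decompositions. We give a simpler proof of their theorem, in full generality. The main step is Gaussian elimination with pivoting: an element of a double coset that minimizes the valuation of one determinant is already in Cartan form. A short Galois descent then handles non-split and disconnected groups together.

## 1. Introduction

Throughout, $R$ is a discrete valuation ring (DVR) with fraction field $K$, valuation $v$ and uniformizer $\pi$. Reductive group schemes have connected fibres. If $G$ is a group scheme over $R$, a *Cartan decomposition* of $g\in G(K)$ is an expression
$$g=h_1\,\lambda(\pi)\,h_2,\qquad h_1,h_2\in G(R),\quad \lambda\colon \mathbb G_{m,R}\to G \text{ a cocharacter.}$$

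Put $X=\operatorname{Spec}R[s,t]/(st-\pi)$, and let $\mathbb G_m$ act with weights $1,-1$ on $s,t$. Let $X^\circ$ be the complement of the point $0=V(s,t)$. For a group scheme $G\to S$, the morphism $B_SG\to S$ is *S-complete* if, for every DVR $R$ and every morphism $[X/\mathbb G_m]\to S$, each $G$-torsor on $[X^\circ/\mathbb G_m]$ extends uniquely to $[X/\mathbb G_m]$.

**Theorem** ([AHH, Theorem 1.3]). *Let $G$ be a smooth affine group scheme over a noetherian scheme $S$. The following are equivalent.*

1. *$G^0\to S$ is reductive and $G/G^0\to S$ is finite.*
2. *$B_SG\to S$ is S-complete.*
3. *For every complete DVR $R$ over $S$, every element of $G(K)$ has a Cartan decomposition.*

### Known proofs

For connected reductive groups, the decomposition is due to Iwahori–Matsumoto [IM] and Bruhat–Tits [BT]. Their proofs use Iwahori subgroups, affine Weyl groups and buildings. Steinberg [St] treats Chevalley groups, and Prasad [Pr] simplified the unramified descent of buildings.

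The simplest proof of the whole theorem that I know is the one in [AHH]. It deduces (3) from (1) by way of (2), first extending torsors across $0$ and then classifying them. It uses:

- an embedding $G\subset \mathrm{GL}_n$ and the affineness of $\mathrm{GL}_n/G$, which over a base is deduced from geometric reductivity (see [Al, §9]);
- the extension theorem for vector bundles on regular surfaces;
- deformation theory of maps of stacks, coherent completeness and Tannaka duality;
- the permanence properties of S-completeness from [AHH2].

For connected groups and algebraically closed residue fields, [AHH, §2] gives a version without stacks. That version still needs the first two items, and it lifts and algebraizes a formal isomorphism of torsors. Wedhorn [We] has since proved general extension and lifting theorems for torsors on stacks. Bouthier, Česnavičius and Scavia [BCS, §6.2] use the strategy of [AHH] to treat quasi-reductive groups over a field.

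### What is new

The contribution is a proof that uses none of the four items above, and no affine Weyl group or building. We prove (1)⇒(3)⇒(2)⇒(1).

The hard implication (1)⇒(3) is proved directly in the group, by a minimization (Proposition 1) and a descent (Proposition 2). The inputs that we add to those of [AHH] are the big cell, the properness of $G/B$, and the existence and conjugacy of maximal tori. The argument needs only that $R$ be henselian.

Once (3) is known, the only torsors that have to be extended are those given by cocharacters, and these extend by a formula. The implication (2)⇒(1) comes from a single factorization of elements of $G(K)$.

### Sources of the ideas

Proposition 1 imitates the Smith normal form algorithm. The equation of the big cell and the deduction of the Iwasawa decomposition from properness are classical. Minimizing a valuation over translates is familiar from Luna–Vust [LV]. The use of a torus in a stabilizer group scheme in Proposition 2 comes from unramified descent [BT, Pr]; here we construct that group scheme by hand. The torsors $Q_g$ of §5, their extension when $g=\lambda(\pi)$, and the obstruction from $\mathbb G_a$ in §6 are ideas of [AHH, AHH2]. No result of those two papers is assumed.

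## 2. Standard facts

We often use Hensel's lemma in the following form: a smooth scheme over a strictly henselian local ring has a section if its special fibre is nonempty. We also use four standard facts about group schemes.

**(A) Big cells** [Co, Theorem 4.1.7]. Let $\lambda$ be a cocharacter of a smooth affine $R$-group $G$, with centralizer $Z(\lambda)$. Let $P(\lambda)$ be the functor of points $x$ for which $z\mapsto\lambda(z)x\lambda(z)^{-1}$ extends to $\mathbb A^1$. Let $U(\lambda)$ be the subfunctor where the value at $0$ is $1$.

These are smooth closed subgroups, and $P(\lambda)=Z(\lambda)\ltimes U(\lambda)$. The Lie algebras of $P(\lambda)$ and $U(\lambda)$ are the parts of $\operatorname{Lie}G$ of nonnegative and positive weight. Multiplication $U(-\lambda)\times P(\lambda)\to G$ is an open immersion.

**(B) Borel subgroups** [Co, §3.2, §§5.1–5.2], [SGA3, XXII, 5.8.3]. A reductive group $G$ over a strictly henselian $R$ has a split maximal torus $T$. If $\rho$ is a cocharacter of $T$ orthogonal to no root, then $Z(\rho)=T$, the groups $P(\pm\rho)$ are Borel subgroups, and the quotients $G/P(\pm\rho)$ are proper $R$-schemes.

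**(C) Tori.** Let $H$ be a smooth affine group over a henselian $R$, and let $R'$ be the strict henselization of $R$. There is an $R$-torus $T\subset H$ such that every cocharacter $\lambda$ of $H_{R'}$ is $H(R')$-conjugate to a cocharacter of $T_{R'}$.

Indeed, the special fibre of $H$ has a geometrically maximal torus [Bo, 18.2]. It lifts to a torus $T\subset H$, because the scheme of subgroups of multiplicative type is smooth [SGA3, XI, 4.1]. By conjugacy of maximal tori, $\lambda$ is conjugate on the geometric special fibre to some cocharacter $\mu$ of the split torus $T_{R'}$. The transporter from $\lambda$ to $\mu$ is smooth [SGA3, XI, 5.2], so it has an $R'$-point.

**(D) Identity components** [Co, Proposition 3.1.3]. Let $G\to S$ be smooth and affine, and suppose that its geometric fibres have reductive identity components. Then $G^0$ is a reductive group scheme, and $G/G^0$ is a separated étale group scheme of finite presentation.

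## 3. Pivoting

**Proposition 1.** *If $R$ is strictly henselian and $G$ is reductive over $R$, then every $g\in G(K)$ has a Cartan decomposition.*

*Proof.* Take $T$ and $\rho$ as in (B). Put $B^\pm=P(\pm\rho)$ and $U^\pm=U(\pm\rho)$, and denote Lie algebras by gothic letters. By (A), $\mathfrak g=\mathfrak b^-\oplus\mathfrak u^+$, and multiplication identifies $U^-\times T\times U^+$ with an open subscheme $\Omega\subset G$.

A $K$-point of $G/B^\pm$ extends to an $R$-point by properness, and this lifts to $G(R)$ by Hensel's lemma. Hence
$$G(K)=B^-(K)\,G(R)=G(R)\,B^+(K).\tag{3.1}$$

*The pivot.* Define $\Delta\in R[G]$ by
$$\Delta(x)=\det\Big(\mathfrak u^+\xrightarrow{\ \operatorname{Ad}x\ }\mathfrak g\longrightarrow\mathfrak g/\mathfrak b^-=\mathfrak u^+\Big).$$
Since $B^+$ preserves $\mathfrak u^+$ and $B^-$ preserves $\mathfrak b^-$, the function $\Delta$ is invertible on $B^\pm$, and
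$$\Delta(b^-xb^+)=\Delta(b^-)\,\Delta(x)\,\Delta(b^+)\qquad(b^\pm\in B^\pm).\tag{3.2}$$
Moreover,
$$h\in G(R),\ \ \Delta(h)\in R^\times\quad\Longrightarrow\quad h\in\Omega(R).\tag{3.3}$$
As $\Omega$ is open, we may check (3.3) in the geometric special fibre. There $\Delta(h)\neq0$ says that $\mathfrak b^-+\operatorname{Ad}(h)\mathfrak u^+=\mathfrak g$. So the map $B^-\times U^+\to G$, $(b,u)\mapsto bhu$, has surjective differential at $(1,1)$. Since $G$ is connected, the image is dense and meets $\Omega=B^-U^+$. Thus $h\in\Omega$.

*The minimization.* The function $(h_1,h_2)\mapsto\Delta(h_1gh_2)$ lies in $R[G\times G][1/\pi]$. Therefore $v\circ\Delta$ is bounded below on the double coset $D=G(R)gG(R)$. It is finite somewhere on $D$, because $D$ meets $B^+(K)$. Replace $g$ by an element of $D$ at which $v\circ\Delta$ is minimal.

By (3.1), write $g=b^-h$ with $b^-\in B^-(K)$ and $h\in G(R)$. Then $b^-\in D$, so (3.2) and minimality give
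$$0\le v(\Delta(h))=v(\Delta(g))-v(\Delta(b^-))\le0 .$$
By (3.3), $h\in B^-(R)U^+(R)$, and hence $g\in B^-(K)U^+(R)$. The same argument applied to a factorization $g=h'b^+$ gives $g\in U^-(R)B^+(K)$. Since the factorization of a point of $\Omega$ is unique,
$$g\in U^-(R)\,T(K)\,U^+(R).$$
Finally, $T$ is split, so every element of $T(K)$ lies in $T(R)\lambda(\pi)$ for some cocharacter $\lambda$ of $T$. ∎

For $\mathrm{GL}_n$ one has $\Delta=(m_1\cdots m_{n-1})^2/\det^{n-1}$, where the $m_i$ are the leading principal minors. In that case the proof is Gaussian elimination with the largest possible pivots.

## 4. Descent, and the proof of (1)⇒(3)

In this section $R$ is henselian. Its strict henselization $R'$ is a DVR with uniformizer $\pi$. Let $K'$ be the fraction field of $R'$ and put $\Gamma=\operatorname{Gal}(K'/K)$, so that $(R')^\Gamma=R$.

**Proposition 2.** *Let $G$ be any smooth affine $R$-group. If $g\in G(K)$ has a Cartan decomposition over $R'$, then it has one over $R$.*

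*Proof.* After conjugating the cocharacter, we can write $g=\lambda(\pi)h$, with $\lambda$ and $h$ defined over $R'$. Let $H\subset G\times G$ be the schematic closure of the graph of the automorphism $x\mapsto g^{-1}xg$ of $G_K$. It is a flat closed $R$-subgroup, and its formation commutes with base change to $R'$.

*Step 1: $H$ is smooth.* For this step we work over $R'$. Conjugating the second factor by $h$, we may assume that $g=\lambda(\pi)$. Put $U=U(\lambda)$ and $P=P(-\lambda)$. By (A), $W=UP\cong U\times P$ is open in $G$.

By the definition of $U$ and $P$, the automorphisms $c(u)=gug^{-1}$ of $U_{K'}$ and $d(p)=g^{-1}pg$ of $P_{K'}$ extend to endomorphisms of $U$ and $P$: evaluate the extensions to $\mathbb A^1$ at $\pi$. Consider
$$U\times P\longrightarrow W\times W,\qquad(u,p)\longmapsto\big(c(u)\,p,\ u\,d(p)\big).$$
This is a closed immersion, since $u$ and $p$ occur among the four coordinates of the target. Its image is flat and has the same generic fibre as $H\cap(W\times W)$, so the two are equal. Thus the flat group scheme $H$ is smooth along its identity section, and hence smooth.

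*Step 2: move $\lambda$ into a torus defined over $R$.* The cocharacter $(\lambda,h^{-1}\lambda h)$ factors through $H_{R'}$, since it does so generically. By (C), some $(x,y)\in H(R')$ conjugates it into $T_{R'}$, for an $R$-torus $T\subset H$. Put $\mu=x\lambda x^{-1}$. Since $xg=gy$,
$$\mu(\pi)\,G(R')=x\lambda(\pi)\,G(R')=xg\,G(R')=g\,G(R').\tag{4.1}$$

*Step 3: $\mu$ is defined over $R$.* Let $\gamma\in\Gamma$. Both $\mu$ and ${}^\gamma\mu$ factor through the first projection $T_{R'}\to G_{R'}$. So they commute, and $\nu=\mu^{-1}\cdot{}^\gamma\mu$ is a cocharacter. Since $\gamma$ fixes $g$ and $\pi$, (4.1) gives $\nu(\pi)\in G(R')$.

For each $f\in R'[G]$, the Laurent polynomial $f\circ\nu$ therefore takes integral values at $\pi^n$ for all $n\in\mathbb Z$. Letting $n\to\pm\infty$ shows that it is constant. Hence $\nu$ is trivial.

So $\mu$ is $\Gamma$-invariant and descends to $R$. By (4.1), $\mu(\pi)^{-1}g\in G(K)\cap G(R')=G(R)$. ∎

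**Proof of (1)⇒(3).** Let $R$ be a henselian DVR over $S$, for instance a complete one. Put $E=G/G^0$. Since $E$ is finite, $E(K')=E(R')$. By Hensel's lemma, $G(R')\to E(R')$ is onto. Hence $G(K')=G^0(K')\,G(R')$. By Proposition 1 for $G^0_{R'}$, every $g\in G(K)$ has a Cartan decomposition over $R'$. By Proposition 2 it has one over $R$. ∎

## 5. Proof of (3)⇒(2)

The graded pieces of $A=R[s,t]/(st-\pi)$ are $Rs^n$ and $Rt^n$ for $n\geq 0$. This has two consequences.

First, a homogeneous element outside $(s,t)$ is a unit, so the only invariant open neighbourhood of $0$ is $X$. An invariant morphism $X\to S$ therefore lands in an affine open, and factors through the spectrum of the degree zero part $R$. So (2) says:

> For every DVR $R$ over $S$, every $\mathbb G_m$-equivariant $G$-torsor $Q$ on $X^\circ$ extends uniquely to an equivariant $G$-torsor on $X$.

Second, $A=A[1/s]\cap A[1/t]$. The same equality follows for every flat $A$-algebra.

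*Uniqueness.* An extension of $Q$ is affine and flat over $X$. By the second observation it is canonically isomorphic to
$$\overline Q=\operatorname{Spec}H^0(Q,\mathcal O_Q).$$

*Existence.* The formation of $\overline Q$ commutes with flat base change. Hence $\overline Q$ inherits the actions of $G$ and $\mathbb G_m$, and it restricts to $Q$ over $X^\circ$. So $Q$ extends exactly when $\overline Q\to X$ is a $G$-torsor. This can be checked after a faithfully flat base change, so we may replace $R$ by the completion of its strict henselization.

The opens $X_s=\operatorname{Spec}R[s^{\pm1}]$ and $X_t=\operatorname{Spec}R[t^{\pm1}]$ cover $X^\circ$. Each is a $\mathbb G_m$-torsor over $\operatorname{Spec}R$, and their intersection is a $\mathbb G_m$-torsor over $\operatorname{Spec}K$. All $G$-torsors over $R$ are now trivial. Thus $Q$ has equivariant sections $\sigma_s$ over $X_s$ and $\sigma_t$ over $X_t$, and on the overlap
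$$\sigma_s=\sigma_t\,g\qquad\text{for some }g\in G(K).$$
Conversely, any $g\in G(K)$ defines an equivariant torsor $Q_g$ by this gluing.

By (3), $g=h_1\lambda(\pi)h_2$. Replacing the sections by $\sigma_sh_2^{-1}$ and $\sigma_th_1$ shows that $Q\cong Q_{\lambda(\pi)}$. Now let $\mathbb G_m$ act on the trivial torsor $X\times G$ by $z\cdot(x,y)=(zx,\lambda(z)y)$. This torsor has the equivariant sections $\lambda(s)$ over $X_s$ and $\lambda(t)^{-1}$ over $X_t$. Since
$$\lambda(s)=\lambda(t)^{-1}\lambda(\pi),$$
it extends $Q_{\lambda(\pi)}$. ∎

## 6. Proof of (2)⇒(1)

Let $R$ be a complete DVR over $S$ with separably closed residue field. Put $O=R[[s,t]]/(st-\pi)$. This is a strictly henselian regular local ring with parameters $s,t$.

For $g\in G(K)$, condition (2) extends $Q_g$ to $X$. The extension has a section $\sigma$ over $O$ by Hensel's lemma. Writing $\sigma_t=\sigma a$ and $\sigma_s=\sigma b$, we obtain in $G(O[1/\pi])$ a factorization
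$$g=a^{-1}b,\qquad a\in G(O[1/t]),\quad b\in G(O[1/s]).\tag{6.1}$$
This is the only consequence of (2) that we need.

*The fibres of $G^0$ are reductive.* Let $k$ be an algebraically closed field over $S$. Take $R=k[[\pi]]$, so that $O=k[[s,t]]$. Suppose that the unipotent radical $N$ of $G_k^0$ is nontrivial. It is an iterated extension of copies of $\mathbb G_a$ [Bo, 15.5], and $H^1(K,\mathbb G_a)=0$. So there is a homomorphism $\varphi\colon N\to\mathbb G_a$ that is onto on $K$-points. Choose $g\in N(K)$ with $\varphi(g)=1/\pi$, and factor it as in (6.1).

The points $a$ and $b$ have the same image in the affine group $G_k/N$. This image is therefore defined over $O[1/s]\cap O[1/t]=O$. Lift it to $c\in G(O)$ by Hensel's lemma. Replacing $a,b$ by $c^{-1}a,c^{-1}b$, we may assume that both lie in $N$. Then
$$\frac1{st}=\varphi(b)-\varphi(a)\in k[[s,t]][1/s]+k[[s,t]][1/t].$$
Comparing coefficients of $s^{-1}t^{-1}$ gives a contradiction. So $N$ is trivial. By (D), $G^0$ is reductive, and $E=G/G^0$ is separated, étale and of finite type over $S$.

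*$E$ is finite.* It suffices to check the valuative criterion of properness. Let $R_0$ be a DVR over $S$ with fraction field $K_0$, and let $e\in E(K_0)$. The point $e$ lifts to $G$ over a finite extension of $K_0$. Extend the valuation to that field, strictly henselize and complete. We obtain a DVR $R$ as above, dominating $R_0$, and a lift $g\in G(K)$ of $e$. Factor $g$ as in (6.1).

Every point of the special fibre of $E_R$ lies on a section. Sections are open and closed, because $E$ is étale and separated. The scheme $\operatorname{Spec}O[1/t]$ is connected, and its point $(s)$ lies over the closed point of $\operatorname{Spec}R$. So the map $\operatorname{Spec}O[1/t]\to E_R$ given by $a$ factors through a section. In other words, the image of $a$ comes from $E(R)$. The same holds for $b$.

Since $E(K)\to E(O[1/\pi])$ is injective, (6.1) shows that $e$ extends to an $R$-point of $E$. Take an affine open of $E_{R_0}$ containing this $R$-point. Its functions take values at $e$ in $R\cap K_0=R_0$, so $e\in E(R_0)$. Thus $E$ is proper and étale over $S$, and hence finite. ∎

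This completes the proof of the Theorem.

## References

- **[AHH]** J. Alper, D. Halpern-Leistner, J. Heinloth, *Cartan–Iwahori–Matsumoto decompositions for reductive groups*, Pure Appl. Math. Q. 17 (2021), 593–604; arXiv:1903.00128.
- **[AHH2]** J. Alper, D. Halpern-Leistner, J. Heinloth, *Existence of moduli spaces for algebraic stacks*, Invent. Math. 234 (2023).
- **[Al]** J. Alper, *Adequate moduli spaces and geometrically reductive group schemes*, Algebr. Geom. 1 (2014); arXiv:1005.2398.
- **[BCS]** A. Bouthier, K. Česnavičius, F. Scavia, *Generically trivial torsors under constant groups*, arXiv:2505.00505.
- **[Bo]** A. Borel, *Linear Algebraic Groups*, 2nd ed., Springer, 1991.
- **[BT]** F. Bruhat, J. Tits, *Groupes réductifs sur un corps local*, I and II, Publ. Math. IHÉS 41 (1972) and 60 (1984).
- **[Co]** B. Conrad, *Reductive group schemes*, in *Autour des schémas en groupes I*, Panoramas et Synthèses 42–43, Soc. Math. France, 2014.
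- **[IM]** N. Iwahori, H. Matsumoto, *On some Bruhat decomposition and the structure of the Hecke rings of p-adic Chevalley groups*, Publ. Math. IHÉS 25 (1965), 5–48.
- **[LV]** D. Luna, Th. Vust, *Plongements d'espaces homogènes*, Comment. Math. Helv. 58 (1983), 186–245.
- **[Pr]** G. Prasad, *A new approach to unramified descent in Bruhat–Tits theory*, Amer. J. Math. 142 (2020); arXiv:1611.07430.
- **[SGA3]** M. Demazure, A. Grothendieck et al., *Schémas en groupes*, Lecture Notes in Math. 151–153, Springer, 1970.
- **[St]** R. Steinberg, *Lectures on Chevalley Groups*, Yale University, 1968.
- **[We]** T. Wedhorn, *Extension and lifting of G-bundles on stacks*, arXiv:2311.05151.
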